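\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator*{\Res}{Res}

\title{The classification of higher Airy structures attached to singular spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all spectral curves on which the Bouchard--Eynard topological recursion, in the form given by Borot, Kramer and Sch\"uler for singular curves, produces symmetric correlators. Equivalently, we determine when the associated twisted $\mc W(\mf{gl}_r)$-modules give Airy structures. The twist, the dilaton shift and the zero modes are arbitrary. The criterion is that the curve, lifted to a fixed toric symplectic surface and enlarged by certain rational curves selected by the zero modes, has normal crossings. It shows that the sufficient conditions of Borot, Kramer and Sch\"uler are optimal for generic zero modes. It also yields new Airy structures, including some for smooth spectral curves with non-coprime local exponents.
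\end{abstract}

\maketitle

\section{Introduction}

An Airy structure, in the sense of Kontsevich and Soibelman \cite{KS18}, is a system of linear differential equations whose shape and commutation relations force it to have exactly one normalised solution. For the Airy structures built from twisted modules of $\mc W(\mf{gl}_r)$, this solution is computed by the topological recursion of Bouchard and Eynard \cite{BE13} on a spectral curve $(x,y)$. The residue formula makes sense whenever $y$ separates the sheets of $x$. However, it singles out one variable, and its output is symmetric only in favourable cases. The problem of finding these cases for arbitrary twists was raised in \cite{BBCCN24}.

For one branch $x=z^r$, $y\sim z^{s-r}$ with $r,s$ coprime, the answer of \cite{BBCCN24} is $r\equiv\pm1 \bmod s$. Borot, Kramer and Sch\"uler \cite{BKS24} extended the recursion to $d$ branches, with exponents $(r_\mu,s_\mu)$ and zero modes $Q_\mu$; see \cite{BM23} for twists with cycles of equal length. Their main result \cite[Theorem 2.11]{BKS24} gives an Airy structure when the branches are non-degenerate (see Section~\ref{sec:class}), $\sum_\mu Q_\mu=0$ and, in the order of decreasing $r_\mu/s_\mu$,
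\begin{equation}\label{BKS}
r_1\equiv-1 \bmod s_1,\qquad s_2=\dots=s_{d-1}=1,\qquad r_d\equiv1\bmod s_d .
\end{equation}
For non-degenerate monomial curves they also settle genus $0$ and derive necessary conditions from $\omega_{\frac12,2}$. These leave a gap with \eqref{BKS}, even for generic $Q$.

Later, \cite{BBCKS23} allowed poles of $y\,\dd x$, still with coprime exponents, and gave sufficient conditions for the recursion over several non-resonant branches to agree with the recursion on each branch. The admissible zero mode on one monomial branch was determined in \cite{BBKN25}. The works \cite{ABDKS25,BBD26} reach more curves by changing the recursion.

The purpose of this article is to solve the problem for the unchanged recursion. In Section~\ref{sec:statements} we complete the $(x,y)$-plane to a symplectic surface $X$, in which the fibre $x=0$ is a chain of rational curves $E_1,E_2,\dots$. The spectral curve lifts to a curve $C\subset X$, and the zero modes single out some of the $E_n$, which we call charged. Theorem~\ref{main} states:
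\begin{quote}
\emph{The recursion is symmetric if and only if the union of $C$ and the charged curves has normal crossings.}
\end{quote}
No coprimality, non-resonance or condition on $\sum_\mu Q_\mu$ is assumed. Corollary~\ref{cor} translates the criterion into congruences in the setting of \cite{BKS24}, and shows that \eqref{BKS} is necessary for generic $Q$. Theorem~\ref{poles} covers forms $y\,\dd x$ with arbitrary poles.

For instance, the recursion is symmetric on
\begin{align*}
&x=z^{mn},\quad xy=z^m+z^{m+1} && (m,n\ge2,\ Q=0),\\
&(xy^2-1)\big(x(y-1)^2-1\big)=0 && (Q_1=-Q_2),\\
&(x-y^2)(1-xy^2)=0 && (Q=0).
\end{align*}
The first curve has $(r,s)=(mn,m)$, so the congruence $r\equiv\pm1\bmod s$ is not necessary once coprimality is dropped. The second has two resonant branches. The third is listed as non-admissible in \cite{BKS24}. For three branches of types $(2,1),(3,2),(1,1)$ with $Q_1+Q_2+Q_3=0$, the condition for symmetry is the nonlinear equation $Q_1Q_3=0$.

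Sufficiency is proved in Section~\ref{sec:suff}. It rests on the subalgebra theorem of \cite{BBCCN24} and on a factorisation close in spirit to the vertical globalisation of \cite{BBCKS23}. Necessity is proved in Section~\ref{sec:nec}, using divided differences in genus $0$ and the dispersionless limit of Adler's Hamiltonian vector fields \cite{Adl79} in higher genus. Section~\ref{sec:poles} treats poles. Blowing up along the polar divisor of the symplectic form is a standard device for spectral curves \cite{DM96,KS14}. A relation between the congruence and symplectomorphisms was observed in the appendix of \cite{BBCKS23}.

\subsection*{Notation}
We write $[d]=\{1,\dots,d\}$ and $K=\C(\!(x)\!)$, and $K[u]_{<r}$ is the space of polynomials of degree less than $r$. A $1$-form is \emph{logarithmic} if its poles are at most simple. A curve has \emph{normal crossings} if each of its singularities is a transverse intersection of two smooth branches. Statements about series in auxiliary variables are meant coefficientwise.

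\section{Classifying Airy structures}\label{sec:statements}

\subsection{Preliminaries on Airy structures}
We use variables $T_a=T^\mu_k$, indexed by $a=(\mu,k)\in[d]\times\mathbb Z_{>0}$, and give degree $1$ to $T_a$, $\hbar\partial_{T_a}$ and $\hbar^{1/2}$. As in \cite{BCJ24}, the Weyl algebra is completed with respect to the degree, and infinite sums in the derivatives are allowed. A family of operators is \emph{bounded} if, in each degree, each monomial in the derivatives occurs in only finitely many of its members. The left ideal $\mc I$ generated by a bounded family includes infinite sums.

A bounded family $H_a=\hbar\partial_{T_a}+(\text{degree}\ge2)$ is an \emph{Airy structure} if $[H_a,H_b]\in\hbar\mc I$. The same name is used after an invertible linear change of generators. A \emph{partition function} is a solution of $H_aZ=0$ of the form
\[
Z=\exp\sum_{g\in\frac12\mathbb Z_{\ge0},\ n\ge1,\ 2g-2+n>0}\frac{\hbar^{g-1}}{n!}F_{g,n},
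\]
where $F_{g,n}$ is a homogeneous polynomial of degree $n$ in $T$. We write $\langle A\rangle=Z^{-1}AZ\cdot1$.

\begin{theorem}[\cite{KS18,BCJ24}]\label{KS}
A bounded family $H_a=\hbar\partial_{T_a}+(\text{degree}\ge2)$ is an Airy structure if and only if it has a partition function. The partition function is then unique.
\end{theorem}

Existence and uniqueness are the theorem of Kontsevich and Soibelman. For the converse, replace the rightmost derivative of an operator repeatedly by $H_a+(\text{degree}\ge2)$. This shows that every operator is congruent modulo $\mc I$ to a multiplication operator. So $\mc I$ is the annihilator of $Z$, and it contains $\hbar^{-1}[H_a,H_b]$.

\subsection{Preliminaries on spectral curves and the $\mc W(\mf{gl}_r)$-algebra}
A \emph{local spectral curve} consists of $d$ formal discs, called \emph{branches}. The $\mu$th branch has a coordinate $z$, the function $x=z^{r_\mu}$, and a Laurent series $y$. We assume that $y$ takes distinct values at the $r=\sum_\mu r_\mu$ points of the fibre $\mf f$ of $x$; otherwise the recursion is undefined. We put
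\[
u=xy,\qquad \omega_{0,1}=y\,\dd x=u\,\frac{\dd x}{x}.
\]
Except in Theorem~\ref{poles} and its proof, $\omega_{0,1}$ is holomorphic, as in \cite{BKS24}. We are also given a fundamental bidifferential of the second kind $\omega_{0,2}$, and a logarithmic form $\omega_{\frac12,1}$ with arbitrary residues $Q_\mu$. The recursion of \cite[Proposition 5.10]{BKS24} is
\begin{equation}\label{TR}
\omega_{g,n+1}(z_0,z_{[n]})=-\sum_\mu\Res_{z=\mu}\Big(\int_\mu^z\omega_{0,2}(\cdot,z_0)\Big)\sum_{\emptyset\neq Y\subseteq\mf f\setminus\{z\}}\frac{\mc W'_{g,n}(\{z\}\cup Y;z_{[n]})}{\prod_{z'\in Y}(\omega_{0,1}(z')-\omega_{0,1}(z))}.
\end{equation}
Here $\mc W'_{g,n}(Y;z_{[n]})$ is the sum of the products $\prod_B\omega_{g_B,|B|+|N_B|}(B,z_{N_B})$ with no factor $\omega_{0,1}$. The sum runs over partitions of $Y$ into blocks $B$, distributions $(N_B)$ of $[n]$, and genera with $|Y|+\sum_B(g_B-1)=g$. The recursion is \emph{symmetric} if every step gives a symmetric multidifferential.

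The \emph{standard data} are $\omega_{\frac12,1}=Q_\mu\dd z/z$, and $\omega_{0,2}=\dd z\,\dd z'/(z-z')^2$ on each branch with no terms between different branches. For these data, set on the $\mu$th branch
\[
J(z)=\hbar^{1/2}Q_\mu\frac{\dd z}{z}+\sum_{k>0}\big(kT_k^\mu z^{k-1}+\hbar\partial_{T_k^\mu}z^{-k-1}\big)\dd z .
\]
For $Y\subseteq\mf f$, let $J[Y]$ be the Wick product. It is the sum, over sets of disjoint pairs in $Y$, of a factor $\hbar\omega_{0,2}$ for each pair times the normally ordered product of the remaining currents. Define $P_0=\prod_{z\in\mf f}(u-u(z))$ and
\[
\hat P(x,u)=\sum_{Y\subseteq\mf f}\frac{(-1)^{|Y|}J[Y]}{(\dd x/x)^{|Y|}}\prod_{z\notin Y}(u-u(z))=u^r+\sum_{i\in[r],\,k\in\mathbb Z}(-1)^iH_{i,k}\,x^{-k}u^{r-i}.
\]
By \cite[Section 4.2]{BKS24}, the $H_{i,k}$ are the modes of the generators of $\mc W(\mf{gl}_r)$ at self-dual level, twisted by a permutation of cycle type $(r_\mu)$ and conjugated by the dilaton shift $\omega_{0,1}$.

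For a descending partition $\lambda$, consider the monomial ideal $L_\lambda=\prod_j(x,u^{\lambda_j})$ of $\C[\![x]\!][u]$. It contains $x^au^b$ exactly when $a\ge0$ and $b\ge\lambda_{a+1}+\lambda_{a+2}+\cdots$.

\begin{theorem}[{\cite[Theorem 3.16]{BBCCN24}, \cite[Theorem 2.8]{BKS24}}]\label{sub}
Let $|\lambda|=r$. The commutators of the modes $H_{i,k}$ with $x^{-k}u^{r-i}\notin L_\lambda$ lie in $\hbar$ times the left ideal generated by these modes.
\end{theorem}

Lagrange interpolation identifies $K[u]_{<r}$ with the space of meromorphic $1$-forms on the branches:
\[
\phi_R(z)=\frac{R(x,u(z))}{\partial_uP_0(x,u(z))}\frac{\dd x}{x},\qquad \frac{R}{P_0}=G_{\phi_R},\qquad G_\phi:=\sum_{z\in\mf f}\frac{\phi(z)/(\dd x/x)}{u-u(z)} .
\]
The sum of the residues of $\phi_R$ is the coefficient of $x^0u^{r-1}$ in $R$. Let $\mf a$ be the $\C[\![x]\!]$-module of those $R$ for which $\phi_R$ is logarithmic. The formula for $G_\phi$ shows that elements of $\mf a$ lie in $\C[\![x]\!][u]$ and are multiples of $u^{r-1}$ modulo $x$. Finally, put
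\begin{equation}\label{H}
\hat\phi=\phi_{P_0-\hat P}=\sum_{Y\subseteq\mf f\setminus\{z\}}\frac{J[\{z\}\cup Y]}{\prod_{z'\in Y}(\omega_{0,1}(z')-\omega_{0,1}(z))},\qquad H^\mu_k=\Res_{z=\mu}z^k\hat\phi\quad(k>0).
\end{equation}
We have $H_k^\mu=\hbar\partial_{T_k^\mu}+(\text{degree}\ge2)$. This family is bounded because the denominators have finite order. A series $Z$ is its partition function if and only if $\langle\hat P\rangle\in P_0+\mf a$.

\begin{lemma}\label{dict}
The recursion is symmetric if and only if $(H_k^\mu)$ is an Airy structure. In particular, symmetry depends on $\omega_{0,2}$ and $\omega_{\frac12,1}$ only through $Q$.
\end{lemma}

\begin{proof}
Take the standard data first. By Wick's theorem, $\langle J[Y]\rangle$ is the generating series of the $\mc W'_{g,n}(Y;\cdot)$, see \cite[Section 4.3]{BKS24}. So the equations $\langle H_k^\mu\rangle=0$ are the coefficients of \eqref{TR}, and they have a solution exactly when \eqref{TR} is symmetric. Now apply Theorem~\ref{KS}.

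For other data, the same holds after a change of polarisation and a shift by the holomorphic part of $\omega_{\frac12,1}$ \cite[Section 4.2]{BKS24}. These are degree-preserving automorphisms of the Weyl algebra which fix the derivatives. They therefore do not affect the property of being an Airy structure.
\end{proof}

For a global curve, the operators are obtained by such an automorphism from those of its singular and ramification points, which act on disjoint sets of variables. So the problem is local. From now on we use the standard data.

\subsection{The classification}\label{sec:class}
Let $X$ be the smooth toric surface glued from the planes $U_n$, $n\ge0$, with coordinates
\[
\xi_n=u^{n+1}/x,\qquad \eta_n=x/u^n .
\]
The chart $U_0$ is the $(y,x)$-plane. The form $\Omega=\dd u\wedge\dd x/x=\dd\xi_n\wedge\dd\eta_n$ is symplectic on $X$.

The fibre $x=0$ is a chain of projective lines $E_n$, $n\ge1$. The curve $E_n$ is given by $\xi_n=0$ in $U_n$ and by $\eta_{n-1}=0$ in $U_{n-1}$, and it has the coordinate $w_n=x/u^n$. This function equals $\infty$ on $E_m$ for $m<n$, and $0$ on $E_m$ for $m>n$. We call $p_n=E_n\cap E_{n+1}$ a \emph{corner}.

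Since $u$ vanishes at $z=0$, each branch maps to $X$. Denote its image by $C_\mu$ and the image of $z=0$ by $q_\mu$, and put $C=\bigcup_\mu C_\mu$.

\begin{definition}
The curve $E_n$ is \emph{charged} if $\sum_{\mu:\,w_n(q_\mu)=c}Q_\mu\neq0$ for some $c\in\mathbb P^1\setminus\{0\}$. We write $S(Q)$ for the set of such $n$. For any set $S$ of positive integers we put $E_S=\bigcup_{n\in S}E_n$.
\end{definition}

\begin{theorem}\label{main}
The operators \eqref{H} form an Airy structure, or equivalently the recursion is symmetric, if and only if $D=C\cup E_{S(Q)}$ has normal crossings.

If it does, the partition function is the product of the partition functions of the connected components of $D$. If it does not, symmetry already fails in genus at most $1$.
\end{theorem}

Here the partition function of a component is that of the spectral curve formed by its branches.

To compare with \cite{BKS24}, write $y=-t_\mu z^{s_\mu-r_\mu}+\cdots$ with $t_\mu\ne0$. The curve is \emph{non-degenerate} if $\gcd(r_\mu,s_\mu)=1$ and the numbers $t_\mu^{r_\mu}$ are distinct among branches of equal type. One branch with $y=0$ is also allowed. It has type $(1,\infty)$, and it counts as satisfying $r\equiv1\bmod s$ but not $r\equiv-1\bmod s$. For a non-degenerate curve, \eqref{H} differs by an invertible linear change from the family of modes $H_{i,k}$ selected in \cite{BKS24}; see Lemmata 3.11 and 3.17 there.

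For $n\ge0$, let $M_n=\{\mu: n<r_\mu/s_\mu<n+1\}$, and put the branch $(1,\infty)$ in $M_0$. The curve $E_n$ is then charged exactly when $\sum_{r_\mu/s_\mu<n}Q_\mu\ne0$, or $Q_\mu\neq0$ for some branch of type $(n,1)$. We regard $E_0$ as uncharged.

\begin{corollary}\label{cor}
A non-degenerate curve gives an Airy structure if and only if, for every $n\ge0$, one of the following holds.
\begin{itemize}
\item $M_n$ is empty.
\item $M_n=\{\mu\}$, $r_\mu\equiv-1\bmod s_\mu$, and $E_{n+1}$ is uncharged.
\item $M_n=\{\mu\}$, $r_\mu\equiv1\bmod s_\mu$, and $E_n$ is uncharged.
\item $M_n=\{\mu,\nu\}$, $r_\mu\equiv-1\bmod s_\mu$, $r_\nu\equiv1\bmod s_\nu$, and $E_n$ and $E_{n+1}$ are uncharged.
\end{itemize}
For $d\ge2$, it gives an Airy structure for all $Q$ with $\sum_\mu Q_\mu=0$ if and only if \eqref{BKS} holds.
\end{corollary}

\begin{proof}
The branches with $s_\mu=1$ cross $E_{r_\mu}$ transversally at distinct points, none of which is the origin of a chart. A branch in $M_n$ passes through the origin of $U_n$. There $\xi_n$ has order $(n+1)s_\mu-r_\mu$ and $\eta_n$ has order $r_\mu-ns_\mu$. The first order is $1$ exactly when $r_\mu\equiv-1$, and the second exactly when $r_\mu\equiv1$. Two branches with $s=2$ have distinct tangents by non-degeneracy. So the list is the condition of normal crossings.

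Next choose $Q$ of total sum zero such that no non-empty proper subset has sum zero. Suppose $M_n\neq\emptyset$. Then $E_n$ is charged if some branch outside $M_n$ has smaller ratio $r_\mu/s_\mu$, and $E_{n+1}$ is charged if some branch outside $M_n$ has larger ratio. For this $Q$ the list reduces to \eqref{BKS}. Any other $Q$ of sum zero charges a subset of the same curves.
\end{proof}

Now let $\omega_{0,1}$ have poles. View each value $u(z)$, $z\in\mf f$, as a Puiseux series in $x$, and let $\pi(z)$ be its part of order $\le0$. Fix one such polar part $\pi\in\C[x^{-1/m}]$, with $m$ minimal. The points with polar part $\pi$ form the fibre of a new local spectral curve. Its function is $\tilde x=x^{1/m}$, its $1$-form is the holomorphic form $(u-\pi)\dd x/x$, and its zero modes are unchanged. We take one such curve for each Galois orbit of polar parts, and call these the \emph{regular parts}. They partition the set of branches.

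\begin{theorem}\label{poles}
For meromorphic $\omega_{0,1}$, the recursion is symmetric if and only if every regular part satisfies the criterion of Theorem~\ref{main}. The partition function is then the product of those of the regular parts.
\end{theorem}

\section{Proof of Theorem~\ref{main}: construction of the Airy structures}\label{sec:suff}

We first describe $\mf a$ by means of orders of poles on $X$. We then treat connected $D$ with Theorem~\ref{sub}, and finally take products.

\subsection{Poles along the fibre}
The order of vanishing along $E_n$ is the monomial valuation $v_n(x^au^b)=na+b$. For $R\in K[u]$, the function $R/P_0$ has at most simple poles along $C$. Its other poles near $x=0$ are the curves $E_n$ with $v_n(R)<v_n(P_0)$. The form $\phi_R$ is the Poincar\'e residue of $(R/P_0)\Omega$ along $C$.

\begin{lemma}\label{cauchy}
Let $\phi$ be logarithmic, with residues $\rho=(\rho_\mu)$. Then $v_n(uG_\phi)\ge0$ and
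\[
uG_\phi\big|_{E_n}=\sum_{\mu:\,w_n(q_\mu)\neq0}\frac{\rho_\mu}{1-w_n/w_n(q_\mu)} .
\]
So $G_\phi$ has a simple pole along $E_n$ if $n\in S(\rho)$, and no pole otherwise.
\end{lemma}

\begin{proof}
Extend $v_n$ to Puiseux series. The term of $uG_\phi$ indexed by a point $z$ of the $\mu$th branch is $(\rho_\mu/r_\mu+\cdots)/(1-u(z)/u)$, where the dots have positive valuation. It restricts to $\rho_\mu/r_\mu$ if $w_n(q_\mu)=\infty$, and to $0$ if $w_n(q_\mu)=0$. In the remaining case, $u(z)/u$ restricts to the $n$th roots of $w_n/w_n(q_\mu)$, each taken $r_\mu/n$ times. Summing over these roots gives the formula.
\end{proof}

For a set $S$ of positive integers with indicator function $\mathbf 1_S$, put
\[
L(S)=\{R\in K[u]:\ v_n(R)\ge v_n(P_0)-\mathbf 1_S(n)\ \text{for all } n\}.
\]

\begin{lemma}\label{LS}
\begin{enumerate}
\item If $R\in\mf a$ and the residues $\rho$ of $\phi_R$ satisfy $S(\rho)\subseteq S$, then $R\in L(S)$.
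\item If $C\cup E_S$ has normal crossings, then $L(S)\cap K[u]_{<r}\subseteq\mf a$.
\item We have $L(S)=L_\lambda$ for a descending partition with $|\lambda|\in\{r-1,r\}$. If $S$ is finite, then $|\lambda|=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{cauchy}. In (2), the form $(R/P_0)\Omega$ has at most simple poles along a normal crossing divisor, so its Poincar\'e residues are logarithmic.

For (3), note that $v_n(P_0)\le r$, with equality for large $n$. The monomial $x^au^b$ lies in $L(S)$ if and only if $a\ge0$ and
\[
b\ge b(a):=\max\Big(0,\ \max_n\big(v_n(P_0)-\mathbf 1_S(n)-na\big)\Big).
\]
The function $b(a)$ is convex, integer-valued and eventually zero. Hence $\lambda_a=b(a-1)-b(a)$ defines a descending partition of size $b(0)$.
\end{proof}

\subsection{The connected case}

\begin{proposition}\label{conn}
Let $C\cup E_S$ be connected, with normal crossings. If $S$ is finite, assume $\sum_\mu Q_\mu=0$. Then \eqref{H} is an Airy structure, and $\langle\hat P\rangle\in L(S)$.
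\end{proposition}

\begin{proof}
For $n\notin S$, the function $w_n$ is constant on the connected set $(C\cup E_S)\cap\{x=0\}$. The constant is $0$ if $S$ is infinite. Hence $S(\rho)\subseteq S$ whenever $\sum_\mu\rho_\mu=0$, and for every $\rho$ if $S$ is infinite.

Suppose $S$ is finite, so that $L(S)=L_\lambda$ with $|\lambda|=r$. Then $u^{r-1}\notin L_\lambda$, and Lemma~\ref{LS} gives
\[
L_\lambda\cap K[u]_{<r}=\Big\{R\in\mf a:\ \sum_\mu\Res_\mu\phi_R=0\Big\}.
\]
We thus have two systems of coordinates on the quotient of $K[u]_{<r}$ by this subspace. The first consists of the coefficients of the monomials outside $L_\lambda$. The second consists of the $\Res_\mu z^k\phi_R$ with $k>0$, together with $\sum_\mu\Res_\mu\phi_R$.

Evaluate both systems on $P_0-\hat P$. The first gives, up to sign, the modes of Theorem~\ref{sub}, since $P_0\in L_\lambda$. The second gives the $H_k^\mu$ together with $H_{1,0}=\hbar^{1/2}\sum_\mu Q_\mu=0$. The two bounded families are therefore related by an invertible linear change and generate the same left ideal. By Theorem~\ref{sub}, \eqref{H} is an Airy structure. Its partition function satisfies $\langle\hat P\rangle\in L_\lambda$.

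Suppose $S$ is infinite. Add a branch $x=z^N$, $u=tz$ with zero mode $-\sum_\mu Q_\mu$, where $N$ is large. It crosses $E_N$ transversally, away from the corners and the other branches. The finite case applies to the enlarged curve and the set $S\cap[N]$. So the recursion on the enlarged curve is symmetric for all $t\neq0$.

Consider a factor $(\omega_{0,1}(z')-\omega_{0,1}(z))^{-1}$ of \eqref{TR} in which $z$ or $z'$ lies on the new branch. Its coefficients are polynomials in $1/t$ without constant term. Hence all coefficients of the correlators are polynomials in $1/t$. At $1/t=0$, the correlators on the old branches obey the original recursion, which is therefore symmetric. Finally, $\langle\hat P\rangle\in P_0+\mf a\subseteq L(S)$ by Lemma~\ref{LS}(1).
\end{proof}

\subsection{The general case}\label{sec:general}
Assume that $D$ has normal crossings, and put $S=S(Q)$. Let $D_j$ be a connected component of $D$. Write $B_j$ for its set of branches and $S_j$ for its set of charged curves.

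We claim that $\sum_{\mu\in B_j}Q_\mu=0$ if $S_j$ is finite. If $D_j\cap\{x=0\}$ is a point other than a corner, it lies on an uncharged curve, and the claim holds by definition. Otherwise it is a corner or a chain lying between uncharged curves $E_a$ and $E_b$ with $a<b$. We take $a=0$ if the chain starts at $E_1$. Then
\[
B_j=\{\mu:w_b(q_\mu)=\infty\}\setminus\{\mu:w_a(q_\mu)\neq0\}.
\]
The second set is contained in the first, and is empty for $a=0$. The $Q_\mu$ sum to zero over both sets, which proves the claim.

Proposition~\ref{conn} now gives a partition function $Z_j$ for the branches in $B_j$. The standard bidifferential does not couple different branches, so $\hat P=\prod_j\hat P_j$ with factors acting on disjoint sets of variables. For $Z=\prod_jZ_j$ we obtain $\langle\hat P\rangle=\prod_j\langle\hat P_j\rangle$. The sets $S_j$ are disjoint, so adding valuations gives
\begin{equation}\label{inL}
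\langle\hat P\rangle\in L(S).
\end{equation}
By Lemma~\ref{LS}(2), $\langle\hat P\rangle\in P_0+\mf a$. So $Z$ is a partition function. This proves sufficiency and the factorisation in Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{main}: necessary conditions for symmetry}\label{sec:nec}

We show first that symmetry in genus $0$ forces $C$ to have normal crossings. We then turn symmetry in genus at most $1$ into a statement on Hamiltonian vector fields, and apply it along each charged curve.

Let $G_\mu$ be the function $G_\phi$ for $\phi=\dd z$ on the $\mu$th branch and $\phi=0$ on the others. By Lemma~\ref{cauchy}, its only pole is $C_\mu$. If $C_\mu$ is smooth, the Poincar\'e residue $\dd z$ does not vanish, and so
\begin{equation}\label{Gmu}
1/G_\mu\ \text{ is a local equation of $C_\mu$ at $q_\mu$.}
\end{equation}

\subsection{Genus zero}

\begin{proposition}\label{g0}
If $\omega_{0,3}$ and $\omega_{0,4}$ are symmetric, then $C$ has normal crossings.
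\end{proposition}

\begin{proof}
We pair correlators, by taking residues, with power series $f_i$ without constant term on the branches. The first argument plays the role of $z_0$. Equation \eqref{TR} gives
\begin{equation}\label{03}
\omega_{0,3}(f_1,f_2,f_3)=\Res_{x=0}\sum_{z\neq z'\in\mf f}\frac{f_1(z)-f_1(z')}{y(z)-y(z')}\,\frac{\dd f_2(z)\,\dd f_3(z')}{\dd x}.
\end{equation}

\emph{Each branch is smooth.} We restrict \eqref{03} to one branch, so we may assume $d=1$ and $r\ge2$. Write $[f]=(f(z)-f(z'))/(z-z')$, and define
\[
\Theta(g)=\Res_{x=0}\sum_{z\ne z'}\frac{g(z,z')}{[y]}\frac{\dd z\,\dd z'}{\dd x}.
\]
Then \eqref{03} equals $\Theta\big([f_1]f_2'(z)f_3'(z')\big)$. Exchange $f_1=z^k$ and $f_2=z$. We find that $\Theta$ kills $([z^k]-kz^{k-1})g(z')$ for every polynomial $g$.

For $k\ge2$, the polynomial $[z^k]-kz^{k-1}$ vanishes at $z=z'$ and has leading term $(1-k)z^{k-1}$ in $z$. These polynomials thus form a $\C[z']$-basis of the ideal $(z-z')$. Hence $\Theta$ vanishes on this ideal.

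Let $\sigma$ be the function on $\mf f\times\mf f$ equal to $(z-z')/[y]$ off the diagonal and to $0$ on it. Write $\sigma=\sum_{0\le i,j<r}\sigma_{ij}(x)z^iz'^j$ with $\sigma_{ij}\in K$. For $l\ge0$,
\[
0=\Theta\big((z-z')x^lz^{r-1-i}z'^{\,r-1-j}\big)=\Res_{x=0}x^l\sigma_{ij}\,\dd x .
\]
So $\sigma$ is the restriction of a power series in $z,z'$. This series vanishes on the diagonal, so it has the form $(z-z')g$. On the other lines of $z^r=z'^r$, which make up $[x]=0$, we get $g=1/[y]=x/[u]$. Therefore
\[
x(z)\in([x],[u])\qquad\text{in }\C[\![z,z']\!].
\]

Choose a chart $U_n$ containing $q_\mu$, so that $u=\xi\eta$ and $x=u^n\eta$. Functions without a stated argument are evaluated at $z$. We use the rule $[fg]=f[g]+g(z')[f]$. We also use that $[f]$ is not divisible by $z$ when $f$ is not constant.

Modulo $[u]$ we have $[x]\equiv u^n[\eta]$, and $u$ is not a zero divisor. Cancelling $u^n$ gives
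\[
\eta\in([\eta],[u])=([\eta],\eta[\xi]).
\]
Either $\eta$ is a unit, or it is not constant and hence is not a zero divisor modulo $[\eta]$. In both cases $1\in([\eta],[\xi])$. Setting $z=z'=0$ shows that $(\xi'(0),\eta'(0))\neq(0,0)$.

\emph{Two branches are transverse.} Let $\mu\ne\nu$. Let $f_1,f_2$ be supported on the $\nu$th branch, and let $f_3=z$ on the $\mu$th. Equation \eqref{03} gives
\[
\omega_{0,3}(f_3,f_1,f_2)=0,\qquad \omega_{0,3}(f_1,f_2,f_3)=\Res_\nu\, G_\mu f_1\dd f_2 .
\]
By symmetry, $G_\mu$ has at most a simple pole on $C_\nu$. By \eqref{Gmu}, the intersection number of $C_\mu$ and $C_\nu$ is at most $1$. We also see that $\omega_{0,3}$ vanishes unless its three arguments lie on one branch.

\emph{There are no triple points.} Suppose that three branches $\mu,\nu,\nu'$ meet. Take $f_1=f_2=z$ on $\mu$, $f_3=z$ on $\nu$ and $f_4=z$ on $\nu'$. In the recursion for $\omega_{0,4}(f_3,f_1,f_2,f_4)$, the factor containing the point $z$ is an $\omega_{0,2}$ or an $\omega_{0,3}$ which mixes branches. So the result is $0$.

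In the recursion for $\omega_{0,4}(f_1,f_2,f_3,f_4)$, only products of three factors $\omega_{0,2}$ survive. They give $-\Res_\mu G_\nu G_{\nu'}\,z\,\dd z$. This is not zero, because both $G_\nu$ and $G_{\nu'}$ have a simple pole on $C_\mu$.
\end{proof}

\subsection{Classical solutions}
Let $\Lambda=\Lambda_0[\epsilon]/(\epsilon^3)$, where $\Lambda_0$ is any finite-dimensional local $\C$-algebra, and let $\mf m$ be the maximal ideal of $\Lambda$. For a meromorphic form $\omega$ on the branches with coefficients in $\mf m$, put
\[
u_\omega=u(z)+\frac{\omega}{\dd x/x},\qquad P_\omega=\prod_{z\in\mf f}(u-u_\omega(z)).
\]
By Hensel's lemma, every monic polynomial of degree $r$ congruent to $P_0$ modulo $\mf m$ equals $P_\omega$ for a unique $\omega$. We have
\[
\Phi(\omega):=\phi_{P_0-P_\omega}=\omega(z)\prod_{z'\neq z}\Big(1+\frac{\omega(z')}{\omega_{0,1}(z')-\omega_{0,1}(z)}\Big).
\]
We call $\omega$, or $P_\omega$, a \emph{classical solution} if $\Phi(\omega)$ is logarithmic and $\Res_\mu\omega=\epsilon Q_\mu$ for all $\mu$. Since $\Phi(\omega)=\omega+O(\omega^2)$, there is exactly one classical solution with any prescribed holomorphic part.

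We say that the classical solutions have a \emph{potential} if they are the forms
\begin{equation}\label{pot}
\omega=\epsilon Q_\mu\frac{\dd z}{z}+\sum_{k>0}\big(kT_k^\mu z^{k-1}+\partial_{T^\mu_k}\mc F\,z^{-k-1}\big)\dd z,\qquad T_k^\mu\in\mf m,
\end{equation}
for a single series $\mc F(\epsilon,T)$ whose homogeneous parts are polynomials.

\begin{lemma}\label{potential}
If the recursion is symmetric in genus at most $1$ both for $Q$ and for vanishing zero modes, then the classical solutions have a potential. This also holds when $\omega_{0,1}$ has poles.
\end{lemma}

\begin{proof}
Put $\epsilon=\hbar^{1/2}$ and work modulo $\epsilon^3$. Write $\hbar\log Z=F_0+\epsilon F_{1/2}+\epsilon^2F_1$ and $\omega=\langle J\rangle$. Then
\[
\langle\hat\phi\rangle=\Phi(\omega)+\epsilon^2\Psi,
\]
where $\Psi$ collects the terms with one contraction or one second derivative of $F_0$. Neither $F_0$ nor $\Psi$ depends on $Q$.

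For vanishing zero modes we have $F_{1/2}=0$; write $F_1^0$ for $F_1$ in this case, and put $\theta=\sum_{k}\partial_{T_k^\mu}F_1^0\,z^{-k-1}\dd z$. The equation of order $\epsilon^2$ says that $\Phi'(\omega|_{\epsilon=0})\theta+\Psi$ is logarithmic. Subtracting it from the equation for $Q$ shows that $\Phi(\omega-\epsilon^2\theta)$ is logarithmic. So $\mc F=F_0+\epsilon F_{1/2}+\epsilon^2(F_1-F_1^0)$ is a potential.
\end{proof}

Write $\{A,B\}=x(\partial_uA\,\partial_xB-\partial_xA\,\partial_uB)$, and let $(\cdot)_+$ be the part containing non-negative powers of $u$.

\begin{lemma}\label{flow}
Assume that there is a potential, and let $P$ be a classical solution. Let $F$ be a Laurent monomial in $x,u$ such that the coefficient of $x^0u^{-1}$ in $FR$ vanishes for all $R\in\mf a$. Put
\[
V_F=\{(FP)_+,P\}-P\,\{F,P\}_+ .
\]
Then $P+\tau V_F$ is a classical solution over $\Lambda[\tau]/(\tau^2)$. Moreover, $V_F$, $x\partial_uP$ and $x\partial_xP$ lie in $\mf a\otimes\Lambda$.
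\end{lemma}

\begin{proof}
Write $P=P_\omega$. Let $\mc T$ be the set of forms $\alpha$ such that $\omega+\tau\alpha$ is a classical solution. For any $\alpha$ we have $P_{\omega+\tau\alpha}=P-\tau R$, where $\deg R<r$ and
\[
\alpha=\frac{R}{\partial_uP}\Big|_{u=u_\omega}\frac{\dd x}{x}.
\]
If $\alpha\in\mc T$, then $R\in\mf a\otimes\Lambda$.

By \eqref{pot}, $\mc T$ is the graph of the Hessian of $\mc F$, which is symmetric. This has the following consequence. If a Laurent series $h$ on the branches satisfies $\sum_\mu\Res_\mu h\alpha=0$ for all $\alpha\in\mc T$, then $\dd h\in\mc T$. Indeed, the hypothesis reads $-kh^\mu_{-k}=\sum_{\nu,\,l>0}h^\nu_l\,\partial_{T^\mu_k}\partial_{T^\nu_l}\mc F$ for $k>0$, and this is the conclusion.

Take $h=(FP)_+|_{u=u_\omega}$. Then $\sum_\mu\Res_\mu h\alpha$ is the coefficient of $x^0u^{-1}$ in the expansion at $u=\infty$ of
\[
(FP)_+R/P=FR+O(u^{-2}).
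\]
It vanishes by assumption, so $\dd h\in\mc T$.

The polynomial $R$ belonging to $\alpha=\dd h$ is the remainder of $\{P,(FP)_+\}$ modulo $P$. The identity $\{FP,P\}=P\{F,P\}$ shows that $\deg V_F<r$. Hence $R=-V_F$, which proves the assertions on $V_F$.

The monomials $xu^{-r}$ and $u^{1-r}$ satisfy the hypothesis. They give $V_F=-x\partial_uP$ and $V_F=x\partial_xP-e'(x)\,x\partial_uP$ respectively, where $e\in\Lambda[\![x]\!]$ is the coefficient of $u^{r-1}$ in $P$. This proves the last assertion.
\end{proof}

\subsection{The charged curves}

\begin{proposition}\label{charged}
If $C$ has normal crossings and the classical solutions have a potential, then $D$ has normal crossings.
\end{proposition}

\begin{proof}
Let $E_n$ be charged. Put $w=w_n$ and $\kappa=v_n(P_0)-1$, and let a dot denote $w\partial_w$. By Lemma~\ref{cauchy}, a classical solution expands in the coordinates $(u,w)$ as
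\[
P=u^\kappa\big(a(w)+u\,c(w)+O(u^2)\big),\qquad a=\sum_ia_iw^i,\quad a,c\in\Lambda[w].
\]
For $P_0$ we have $a=0$, and we write $c_0\ne0$ for the corresponding $c$.

Say that a Laurent polynomial $b(w)$ is \emph{tame at $p\in E_n$} if $b/c_0$ is regular at $p$ when $p\in\{0,\infty\}$, and has at most a simple pole at $p$ otherwise. By Lemma~\ref{cauchy}, the coefficient of $u^\kappa$ in an element of $\mf a$ is tame everywhere.

\emph{Step 1: reduction modulo $\epsilon$.} Let $P_\mu$ be the factor of $P_0$ belonging to the $\mu$th branch. For a single branch, $\omega$ and $\Phi(\omega)$ have the same residue. So its classical solutions modulo $\epsilon$ are the polynomials $P_\mu(1-G_{\phi_\mu})$ with $\phi_\mu$ holomorphic.

Any product $\prod_\mu P_\mu(1-G_{\phi_\mu})$ of these lies in $L(\emptyset)$, and hence in $P_0+\mf a$ by Lemma~\ref{LS}(2). By uniqueness, these products are exactly the classical solutions of the whole curve modulo $\epsilon$. This has two consequences.

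First, $a\equiv0\bmod\epsilon$. Modulo $\epsilon^2$ and the maximal ideal of $\Lambda_0$, the form $\Phi(\omega)=\omega$ has residues $\epsilon Q_\mu$. Since $E_n$ is charged, Lemma~\ref{cauchy} shows that
\begin{equation}\label{unit}
\text{some coefficient $a_i$ is $\epsilon$ times a unit.}
\end{equation}

Second, let $p\in E_n$. Take $\Lambda_0=\C[\delta]/(\delta^3)$, with $\phi_\mu=\delta\,\dd z$ on the branches through $p$ and $\phi_\mu=0$ on the others. At most two branches pass through $p$. Modulo $\epsilon$ we have $c/c_0=\prod_{q_\mu=p}(1-\delta G_\mu)|_{E_n}$. By \eqref{Gmu},
\begin{equation}\label{test}
\text{for this solution, $c/c_0 \bmod\epsilon$ has a pole of order $(C\cdot E_n)_p$ at $p$.}
\end{equation}

\emph{Step 2: the vector fields.} Take $F=u^{-\kappa}\varphi$ with $\varphi=w^{-j}$, $j\in\mathbb Z$. For $R\in\mf a$ we have $v_n(FR)\ge0$, whereas $v_n(u^{-1})=-1$. So Lemma~\ref{flow} applies.

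In the coordinates $(u,w)$ the bracket is $\{A,B\}=\partial_uA\,\dot B-\dot A\,\partial_uB$. The projection $(\cdot)_+$ keeps $u^iw^l$ exactly when $nl\le i$. Let $[\cdot]_{\le0}$ and $[\cdot]_{>0}$ be the truncations in powers of $w$, and put $\alpha=[\varphi a]_{\le0}$ and $\beta=[\varphi c]_{\le0}$. Let $\gamma$ be the coefficient of $w$ in $\varphi c$ if $n=1$, and let $\gamma=0$ if $n>1$. Then
\begin{align*}
(FP)_+&=\alpha+u(\beta+\gamma w)+O(u^2),\\
\{F,P\}_+&=-\kappa u^{-1}\dot\alpha-\kappa\dot\beta-[\dot\varphi c]_{\le0}+O(u).
\end{align*}
It follows that the coefficient of $u^\kappa$ in $V_F$ is $\Delta+\gamma w(\dot a-\kappa a)$, where
\begin{align}
\Delta&=[\varphi c]_{\le0}\,\dot a+[\dot\varphi c]_{\le0}\,a-c\sum_{i<j}(i-j)a_iw^{i-j}\label{D1}\\
&=-[\varphi c]_{>0}\,\dot a-[\dot\varphi c]_{>0}\,a+c\sum_{i>j}(i-j)a_iw^{i-j}.\label{D2}
\end{align}
The two expressions agree because $\varphi c\dot a+\dot\varphi ca=c\,w\partial_w(\varphi a)$.

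The coefficient of $u^\kappa$ in $x\partial_xP$ is $\dot a$. For $n=1$, that in $x\partial_uP$ is $w(\kappa a-\dot a)$. By Lemma~\ref{flow}, the polynomials $a$, $\dot a$ and $\Delta$ are therefore tame everywhere.

\emph{Step 3: transversality.} Let $p\neq0$. The truncations in \eqref{D1} are regular at $p$, so the last term of \eqref{D1} is tame at $p$. Multiplication by $w^{-1}$ preserves tameness at $p$. Ascending induction on $j$ then shows that every $a_iw^{-1}c$ is tame at $p$. In the same way, \eqref{D2} and descending induction on $j$ show that every $a_iwc$ is tame at $0$.

So $a_ic/c_0$ has at most simple poles on $E_n$. By \eqref{unit}, for every classical solution,
\begin{equation}\label{simple}
c/c_0\ \text{ has at most simple poles on $E_n$, modulo $\epsilon^2$.}
\end{equation}
Comparing with \eqref{test} gives $(C\cdot E_n)_p\le1$ for every $p\in E_n$.

\emph{Step 4: corners.} It remains to exclude the case where $E_n$ and $E_{n+1}$ are both charged and $p_n\in C$. By Step 3, $C$ is then smooth at $p_n$ and transverse to both curves. Put $\kappa'=v_{n+1}(P_0)-1$. In the chart $U_n$, where $u=\xi\eta$ and $w=\eta$, we have
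\[
P=\xi^\kappa\eta^{\kappa'}\sum_{i,l\ge0}f_{il}\,\xi^i\eta^l,\qquad P_0=\xi^\kappa\eta^{\kappa'}\,\xi\eta\,(A\eta+B\xi+\cdots),\qquad AB\neq0 .
\]
On $E_n$, the value of $a/c_0$ at $p_n$ is $f_{01}/A$. For the analogue of $c/c_0$ on $E_{n+1}$, the coefficient of the double pole at $p_n$ is $f_{01}/B$. So \eqref{simple}, applied to $E_{n+1}$, shows that $a/c_0$ vanishes at $w=0$ modulo $\epsilon^2$.

This holds for every classical solution over every $\Lambda$, and in particular for $P+\tau V_F$. Hence $a/c_0$, $\dot a/c_0$ and $\Delta/c_0$ all vanish at $w=0$ modulo $\epsilon^2$. The descending induction with \eqref{D2} now shows that every $a_iwc/c_0$ vanishes at $w=0$ modulo $\epsilon^2$. By \eqref{unit}, $c/c_0$ is regular at $p_n$ modulo $\epsilon$. This contradicts \eqref{test}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that the recursion is symmetric in genus at most $1$. By Proposition~\ref{g0}, $C$ has normal crossings. By Section~\ref{sec:suff}, the recursion is then symmetric for vanishing zero modes. Lemma~\ref{potential} provides a potential, and Proposition~\ref{charged} shows that $D$ has normal crossings.
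\end{proof}

\section{Proof of Theorem~\ref{poles}}\label{sec:poles}

The definition \eqref{H} and Lemma~\ref{dict} remain valid when $\omega_{0,1}$ has poles. The new difficulty is that points with conjugate polar parts lie on the same branch, so they are coupled by $\omega_{0,2}$. We control this coupling with the next lemma. Its proof uses the tensor product construction behind Theorem~\ref{sub}, due to \cite{BBCCN24}. We put $H_{0,k}=\delta_{k,0}$.

\begin{lemma}\label{multi}
Let $\omega_{0,1}$ be holomorphic, and suppose that $\langle\hat P\rangle\in L_\lambda$ with $|\lambda|\in\{r-1,r\}$. Then $H_{i_1,k_1}\cdots H_{i_m,k_m}Z=0$ unless
\[
x^{\,i_2+\dots+i_m-(k_1+\dots+k_m)}\,u^{r-i_1}\in L_\lambda .
\]
\end{lemma}

\begin{proof}
We invert $\hbar$. Call the modes with $x^{-k}u^{r-i}\notin L_\lambda$ \emph{constraints}, and call the other modes \emph{free}. The constraints kill $Z$ and include all modes with $k>0$. Give the modes of the $i$th generator degree $i$. Commutators lower this degree. So, modulo the left ideal of the constraints, each monomial in the modes is a finite combination of ordered monomials in the free modes.

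For each $j$, take the Verma module of $\mc W(\mf{gl}_{\lambda_j})$ generated by a vector killed by all modes with $k\ge0$. If $|\lambda|=r-1$, also take the $\mc W(\mf{gl}_1)$-module freely generated by the modes with $k\le0$. The algebra $\mc W(\mf{gl}_r)$ acts on the tensor product through $\hat P=\prod_j\hat P_j$. Let $v$ be the product of the generators. On the $j$th Verma module, $\hat P_j$ applied to the generator lies in $(x,u^{\lambda_j})$. Hence $v$ is killed by the constraints.

By the Poincar\'e--Birkhoff--Witt theorem for Verma modules \cite[Section 5.1]{Ara07}, the associated graded of the tensor product is a polynomial ring. Its variables are the coefficients of monic polynomials $P_j\in(x,u^{\lambda_j})$ of degree $\lambda_j$, and of a monic linear factor over $\C[\![x]\!]$ if $|\lambda|=r-1$. The symbols of the free modes are the coefficients of the product of these polynomials.

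A general monic element of $L_\lambda$ of degree $r$ factors in this way, by its Newton polygon. So the symbols are algebraically independent, and the ordered monomials in the free modes act on $v$ with linearly independent results. An operator which kills $v$ therefore lies in the left ideal of the constraints, and so it kills $Z$.

It remains to prove the claim for $v$. Expand each field in the tensor factors, and count powers of $x$ and $u$ as in the statement. Every factor contributes a non-negative power of $x$ through its level. If one of the last $m-1$ fields acts on the $j$th factor, this factor also contributes at least $1$ to $i_2+\dots+i_m$. If none does, it contributes an element of $(x,u^{\lambda_j})$. In both cases its contribution lies in $(x,u^{\lambda_j})$, so the product lies in $L_\lambda$.
\end{proof}

\subsection{Sufficiency}
Let $Z$ be the product of the partition functions of the regular parts. Then $\langle\hat P\rangle/P_0$ is a product of factors $\Pi_\pi$, one for each regular part.

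Fix a regular part, with degree $\tilde r$, operator $\hat P_\pi(\tilde x,\tilde u)$ and equation $P_\pi(\tilde x,\tilde u)$. Let $\tilde x_1,\dots,\tilde x_m$ be the $m$th roots of $x$, and put $\tilde u_l=m(u-\pi(\tilde x_l))$. Wick's theorem gives
\[
\Pi_\pi=\frac{\big\langle\hat P_\pi(\tilde x_1,\tilde u_1)\cdots\hat P_\pi(\tilde x_m,\tilde u_m)\big\rangle}{P_\pi(\tilde x_1,\tilde u_1)\cdots P_\pi(\tilde x_m,\tilde u_m)} .
\]
The numerator is first computed for independent $\tilde x_l$. Its homogeneous components in these variables are expansions of rational functions with poles only at $\tilde x_l=0$ and $\tilde x_l=\tilde x_{l'}$. These rational functions are then evaluated at the roots of $x$. The order of the factors is immaterial.

The regular part satisfies \eqref{inL} with its own set $S$. By Lemmata~\ref{LS}(3) and~\ref{multi}, the coefficient of $\prod_{l\ge2}\tilde u_l^{\,\tilde r-i_l}$ in the numerator has the form
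\[
\tilde x_1^{-(i_2+\dots+i_m)}R(\tilde x_1,\tilde u_1),\qquad R\in L(S),\quad\deg R\le\tilde r .
\]

Now let $u=u(z)$ for some $z\in\mf f$. The differences $\pi(\tilde x_l)-\pi(\tilde x_{l'})$ have order $\le-1$ in $\tilde x$. After relabelling, $\tilde u_2,\dots,\tilde u_m$ therefore have order $\le-1$. Hence
\[
\tilde u_l^{\,\tilde r-i}/P_\pi(\tilde x_l,\tilde u_l)=O(\tilde x^{\,i})\qquad(l\ge2).
\]
So $\Pi_\pi$ is a sum of terms $R(\tilde x_1,\tilde u_1)/P_\pi(\tilde x_1,\tilde u_1)$, with coefficients that are regular at $x=0$ when $u=u(z)$.

If $z$ does not belong to this regular part, then $\tilde u_1$ has order $\le0$, and these terms are regular. If it does, their Poincar\'e residues are logarithmic by Lemma~\ref{LS}(2). It follows that $\langle\hat\phi\rangle$ is logarithmic, so $Z$ is a partition function.

\subsection{Necessity}
Let $\Phi^{\rm reg}$ be the map $\Phi$ of the regular parts. Grouping the points of the fibre by their polar parts gives
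\[
\Phi(\omega)(z)=\Phi^{\rm reg}(\omega)(z)\prod_{\pi'\neq\pi(z)}\Big(1-\sum_{z':\,\pi(z')=\pi'}\frac{\Phi^{\rm reg}(\omega)(z')}{\omega_{0,1}(z)-\omega_{0,1}(z')}\Big).
\]
Every denominator here has a pole. So $\Phi(\omega)$ is logarithmic whenever $\Phi^{\rm reg}(\omega)$ is. By uniqueness, the curve and the union of its regular parts have the same classical solutions.

Suppose that the recursion is symmetric. The genus $0$ equations are the equations for classical solutions at $\epsilon=0$. So the regular parts have symmetric genus $0$ correlators, and by Proposition~\ref{g0} their curves $C$ have normal crossings. By the sufficiency just proved, the recursion on the whole curve is symmetric for vanishing zero modes. Lemma~\ref{potential} then gives a potential, which restricts to a potential for each regular part. Proposition~\ref{charged} completes the proof. \qed

\begin{thebibliography}{BBCCN24}

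\bibitem[Adl79]{Adl79} M.~Adler, \emph{On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations}, Invent. Math. 50 (1979), 219--248.

\bibitem[ABDKS25]{ABDKS25} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Degenerate and irregular topological recursion}, Commun. Math. Phys. 406 (2025).

\bibitem[Ara07]{Ara07} T.~Arakawa, \emph{Representation theory of $\mc W$-algebras}, Invent. Math. 169 (2007), 219--320.

\bibitem[BBKN25]{BBKN25} R.~Belliard, V.~Bouchard, R.~Kramer and T.~Nelson, \emph{Highest weight vectors, shifted topological recursion and quantum curves}, Commun. Math. Phys. (2025), arXiv:2412.09120.

\bibitem[BBCCN24]{BBCCN24} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig and D.~Noshchenko, \emph{Higher Airy structures, $\mc W$ algebras and topological recursion}, Mem. Amer. Math. Soc. 296 (2024), no.~1476.

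\bibitem[BBCKS23]{BBCKS23} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer and S.~Shadrin, \emph{Taking limits in topological recursion}, arXiv:2309.01654.

\bibitem[BBD26]{BBD26} G.~Borot, V.~Bouchard and S.~S.~Datta, \emph{Partial Airy ideals and coloured blobbed topological recursion}, arXiv:2610.33232.

\bibitem[BKS24]{BKS24} G.~Borot, R.~Kramer and Y.~Sch\"uler, \emph{Higher Airy structures and topological recursion for singular spectral curves}, Ann. Inst. H. Poincar\'e D 11 (2024), 1--146. Numbering refers to arXiv:2010.03512.

\bibitem[BCJ24]{BCJ24} V.~Bouchard, T.~Creutzig and A.~Joshi, \emph{Airy ideals, transvections and $\mc W(\mf{sp}_{2N})$-algebras}, Ann. Henri Poincar\'e (2024), arXiv:2207.04336.

\bibitem[BE13]{BE13} V.~Bouchard and B.~Eynard, \emph{Think globally, compute locally}, J. High Energy Phys. 02 (2013), 143.

\bibitem[BM23]{BM23} V.~Bouchard and K.~Mastel, \emph{A new class of higher quantum Airy structures as modules of $\mc W(\mf{gl}_r)$-algebras}, SciPost Phys. 14 (2023), 169.

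\bibitem[DM96]{DM96} R.~Donagi and E.~Markman, \emph{Spectral curves, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, arXiv:alg-geom/9507017.

\bibitem[KS14]{KS14} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

\bibitem[KS18]{KS18} M.~Kontsevich and Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, Proc. Sympos. Pure Math. 100 (2018), arXiv:1701.09137.

\end{thebibliography}

\end{document}
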